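# Discrete elastic curves and the doubly discrete smoke-ring flow: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann's theorem says that the same polygons move rigidly under the Hashimoto flow and under its time discretization by pairs of Bäcklund transformations. The known proof uses the doubly discrete Ablowitz–Ladik system in one direction and the factorization theorem for quaternionic polynomials in the other. We derive both directions from two linear identities in the quaternions. The main observation is that a *single* explicit Bäcklund transformation already takes an elastic rod to a congruent copy, with the index shifted by one. We also give a closed formula for the flow with a prescribed time step. It shows that one normalization in the original statement must be relaxed for most non-planar curves.

## 1. Introduction

### Setting

Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$, so that $xy=-\langle x,y\rangle+x\times y$ for vectors. A *polygon* is a map $\gamma:\mathbb Z\to\mathbb R^3$ with unit edges $S_n=\gamma_{n+1}-\gamma_n$. It is *regular* if $S_{n-1}+S_n\ne0$ for all $n$, and has *bounded curvature* if $\inf|S_{n-1}+S_n|>0$. For a regular polygon put
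$$B_n=\frac{S_{n-1}\times S_n}{1+\langle S_{n-1},S_n\rangle},\qquad T_n=\frac{S_{n-1}+S_n}{1+\langle S_{n-1},S_n\rangle}.$$
The Hashimoto flow is $\dot\gamma_n=-2B_n$, and the tangent flow is $\dot\gamma_n=T_n$. The polygon is an *elastic rod* if a combination of these flows moves it rigidly, that is,
$$aB_n+bT_n=q+2\gamma_n\times p \tag{1}$$
for real $(a,b)\neq(0,0)$ and fixed vectors $p,q$. It is an *elastic curve* if (1) holds with $(a,b)=(1,0)$. See [BS, H1].

A polygon $\eta$ with edges $\hat S_n$ is a *Bäcklund transform* of $\gamma$ with twist $r\in\mathbb R$ if the quaternions $\rho_n=r+\eta_n-\gamma_n$ satisfy
$$\rho_{n+1}-\rho_n=\hat S_n-S_n,\qquad \hat S_n\rho_n=\rho_{n+1}S_n. \tag{2}$$
Equivalently, with a central variable $\lambda$,
$$(\lambda+\hat S_n)(\lambda+\rho_n)=(\lambda+\rho_{n+1})(\lambda+S_n). \tag{3}$$
Any solution of (2) has constant real part $r$ and constant *distance* $l=|\operatorname{Im}\rho_n|$. We exclude the degenerate cases $l=0$ and $(r,l)=(0,1)$. Eliminating $\hat S_n$ gives the equivalent recursion
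$$\rho_{n+1}=(\rho_n-S_n)\,\rho_n\,(\rho_n-S_n)^{-1}. \tag{4}$$

The second equation of (2) can also be written $\hat S_n\rho_{n+1}=\rho_nS_n$. Hence the definition is invariant under reversing the numbering, and $\bar\rho$ is a Bäcklund transformation from $\eta$ back to $\gamma$.

A *double transformation* $\gamma\xrightarrow{\rho}\eta\xrightarrow{\sigma}\tilde\gamma$ is *trivial* if $\sigma=\bar\rho$. It is *rigid* if $\tilde\gamma_n=E\gamma_n$ for one orientation-preserving isometry $E$ and all $n$.

The *doubly discrete Hashimoto flow* $H_{r,l}$ is the double transformation with parameters $(r,l)$ and $(-r,l)$ near $(0,1)$ for which $\eta_n\approx\gamma_{n-1}$ and $\tilde\gamma_n\approx\eta_{n+1}$. Section 4 shows that it is well defined and that $r$ is the time step. In [H1] these parameters are written $\nu$ and $-\bar\nu$, with $\nu=r+il$, and are normalized by $l=1$.

### The theorem and its known proofs

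**Theorem 1.** *A regular polygon is an elastic rod if and only if it has a nontrivial rigid double transformation.*

Hoffmann [H1, §4] states that the rigidly moving curves of the discrete and doubly discrete flows coincide. His argument passes to the complex curvature, uses the gauge equivalence of [H2], and substitutes into the doubly discrete equations of Ablowitz and Ladik [AL]. This establishes the "if" direction.

Hoffmann, Sageman-Furnas and Steinmeier [HSS, §3.3] prove the converse. They recover the two transformations from a quadratic quaternionic polynomial by the factorization theorem, and note that there is freedom in choosing them. Theirs is the simplest complete proof I know. The method is applied to two-dimensional space forms in [HSSz].

### What is new

Sections 2 and 3 give a complete proof of Theorem 1 that uses no frames, complex curvature, Ablowitz–Ladik equations or factorization theorem. The required transformation is
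$$\rho_n=S_n+h(1+hp)^{-1}(a+aB_{n+1}+bT_{n+1}),\qquad h\in\mathbb R,$$
and it is verified in two lines.

Theorem 1 does not prescribe the parameters of the transformations. Hoffmann's statement that elastic curves move rigidly under the doubly discrete flow concerns the specific map $H_{r,l}$. We prove this form too, again by an explicit formula.

**Theorem 2.**

(a) *Let $\gamma$ be an elastic curve. Then $\gamma$ has bounded curvature, and for every small $r\ne0$ there is $l=1+O(r^2)$ such that $H_{r,l}$ moves $\gamma$ rigidly. If $\gamma$ is planar, one can take $l=1$.*

(b) *Conversely, let $\gamma$ have bounded curvature. If $H_{r,l}$ moves $\gamma$ rigidly along a sequence of parameters with $0\neq r\to0$ and $l=1+o(r)$, then $\gamma$ is an elastic curve.*

The correction $O(r^2)$ cannot be dropped. **Read with $l=1$ for all elastic curves, the statement in [H1] is false.** The next result determines exactly when it holds. A *helix* is an orbit $\gamma_n=E^n\gamma_0$ of a screw motion.

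**Theorem 3.** *An elastic curve moves rigidly under $H_{r,1}$ for all small $r\neq0$ if and only if it is planar or a helix. There is an elastic curve with periodic edges that is not moved rigidly by $H_{r,1}$ for any $r\ne0$.*

To my knowledge, the control of the parameters in Theorems 2 and 3 is new. No result from the references is used in the proofs.

## 2. The rod equation

We use the Euclidean inner product on $\mathbb H$. Left and right multiplication by a vector are skew-adjoint, and
$$\langle ex,ey\rangle=|e|^2\langle x,y\rangle,\qquad \operatorname{Re}(x^{-1}y)=\langle x,y\rangle/|x|^2.$$
Since $1+B_n=(1-S_nS_{n-1})/(1+\langle S_{n-1},S_n\rangle)$, we have
$$S_n(1+B_n)=T_n=(1+B_n)S_{n-1}. \tag{5}$$

Consider the skew-adjoint map $L_nX=S_nX-XS_{n-1}$ on $\mathbb H$. By (5), $L_nX=0$ exactly when $X(1+B_n)^{-1}$ commutes with $S_n$, that is, lies in $\operatorname{span}(1,S_n)$. Thus
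$$\ker L_n=\operatorname{span}(1+B_n,\;T_n).$$
Both $S_{n-1}$ and $S_n$ have inner product $0$ with $1+B_n$ and inner product $1$ with $T_n$.

**Lemma.** *A regular polygon is an elastic rod if and only if there are a vector $p$ and quaternions $X_n$, not all zero, with*
$$S_nX_n=X_nS_{n-1},\qquad X_{n+1}-X_n=S_np-pS_n. \tag{R}$$
*In that case $X_n=a(1+B_n)+bT_n\neq0$, with $a,b,p$ as in (1).*

*Proof.* The first equation says that $X_n=a_n(1+B_n)+b_nT_n$. Here $a_n=\operatorname{Re}X_n$ and $b_n=\langle X_n,S_n\rangle=\langle X_n,S_{n-1}\rangle$. The second says that $X_{n+1}-X_n=2S_n\times p$. This is orthogonal to $1$ and $S_n$, so $a_n$ and $b_n$ are constant. For constant $a,b$, the second equation is the difference form of (1). ∎

## 3. Proof of Theorem 1

### A rod has a rigid double transformation

Assume (R). For real $h$ put $e=1+hp$ and
$$A_n=S_ne+hX_n=eS_n+hX_{n+1}.$$
The two expressions agree by (R). Using the first for $A_{n+1}$ and the second for $A_n$, we get
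$$A_{n+1}-A_n=S_{n+1}e-eS_n,$$
$$S_{n+1}A_n=S_{n+1}eS_n+hX_{n+1}S_n=A_{n+1}S_n.$$
Multiplied on the left by $e^{-1}$, these are the equations (2) for
$$\rho^h_n=e^{-1}A_n=S_n+he^{-1}X_{n+1},\qquad \hat S_n=e^{-1}S_{n+1}e.$$
The edges $\hat S_n$ are rotated copies of the $S_{n+1}$. So the transform is $\gamma^h_n=E_h\gamma_{n+1}$ for a rigid motion $E_h$. Its parameters are $(r,l)=(ah,1+bh)+O(h^2)$, which are nondegenerate for small $h\neq0$.

Take two distinct such values $h,k$. The double transformation $\gamma^k\to\gamma\to\gamma^h$ is nontrivial because $\rho^h\ne\rho^k$. Shifting the index and applying $E_k^{-1}$ turns it into a double transformation from $\gamma$ to $E_k^{-1}E_h\gamma$.

### A polygon with a rigid double transformation is a rod

Let $\rho,\sigma$ be a nontrivial double transformation with final edges $e^{-1}S_ne$, where $e\in\mathbb H\setminus\{0\}$. Write
$$W_n=e(\lambda+\sigma_n)(\lambda+\rho_n)=(1+\lambda^2)e+\lambda Y_n+Z_n.$$
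Applying (3) twice gives $(\lambda+S_n)W_n=W_{n+1}(\lambda+S_n)$. Comparing coefficients,
$$Y_{n+1}-Y_n=S_ne-eS_n=Z_{n+1}S_n-S_nZ_n,$$
$$G_n:=Z_n+S_nY_n=Z_{n+1}+Y_{n+1}S_n.$$
The first line gives $S_nG_n=G_nS_n$, so $G_n=\alpha_n+\beta_nS_n$ with $\alpha_n,\beta_n$ real. The second gives $G_n-G_{n-1}=L_nY_n$.

Since $L_n$ is skew-adjoint, $L_nY_n$ is orthogonal to $1+B_n$ and to $T_n$. These two conditions say that $\alpha_n=\alpha$ and $\beta_n=\beta$ are constant. Hence $L_nY_n=\beta(S_n-S_{n-1})=L_n\beta$, and $X_n=Y_n-\beta$ satisfies (R) with $p=\operatorname{Im}e$. Moreover,
$$e(\sigma_n+\rho_n)=X_n+\beta,\qquad e(\sigma_n\rho_n-1)=\alpha-S_nX_n. \tag{6}$$

A straight line is a rod, so suppose $\gamma$ is not straight. If $X\equiv0$, then (R) forces $p=0$, so $\sigma_n+\rho_n$ and $\sigma_n\rho_n$ are real by (6). As $\rho_n$ is not real, this gives $\sigma_n=\bar\rho_n$, which was excluded. Thus $X\not\equiv0$, and $\gamma$ is a rod by the Lemma. ∎

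## 4. The flow with a prescribed time step

### Definition of the flow

We use a version of the fixed-point argument in [H1]; see also [PSW]. Let $\gamma$ have bounded curvature and write $\rho_n=r+lu_n$ with $u_n$ a unit vector. Then (4) reads
$$u_{n+1}=f_n(u_n),\qquad f_n(u)=(r+lu-S_n)\,u\,(r+lu-S_n)^{-1}.$$
At $(r,l)=(0,1)$ we have $f_n(u)=-S_n$ for every unit vector $u\ne S_n$.

Let $K_n$ be the closed spherical cap about $-S_{n-1}$ of a small fixed radius, so that $K_n$ stays uniformly away from $S_n$. For $(r,l)$ near $(0,1)$, every $f_n$ maps $K_n$ into $K_{n+1}$ with Lipschitz constant at most $1/2$. By the contraction principle on $\prod K_n$, there is exactly one solution with all $u_n\in K_n$. Call it the *backward* transform. By uniqueness it is periodic if $S$ is, so it is the one selected in [H1]. As $(r,l)\to(0,1)$, we have $\rho_n\to-S_{n-1}$ and $\hat S_n\to S_{n-1}$ uniformly in $n$.

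Reversing the numbering gives the *forward* transform, the unique one with $u_n$ uniformly close to $S_n$. The map $H_{r,l}$ is the backward transform with parameters $(r,l)$ followed by the forward transform with parameters $(-r,l)$. It commutes with rigid motions and index shifts. In particular, if one step is a rigid motion $E$, then $k$ steps give $E^k$.

### Proof of Theorem 2(a)

Let $\gamma$ be elastic, so that (R) holds with $X_n=1+B_n$. From $B_{n+1}-B_n=2S_n\times p$ we see that $J=\langle p,B_n\rangle$ is constant and that
$$B_n\times B_{n+1}=2JS_n. \tag{7}$$
In particular, $J=0$ if $\gamma$ is planar.

**Step 1: the rigid motion.** Let $h,\kappa$ be real with $\kappa J=0$. Put $e=1+hp$, $\tilde S_n=e^{-1}S_ne$, and
$$D_n=he^{-1}(B_n-hJ),\qquad C_n=1+he^{-1}(h\kappa-T_n),\qquad V_n=\lambda^2+\lambda D_n+C_n. \tag{8}$$
The polynomial $V_n$ is built from the Lax matrix of the Heisenberg chain [BS, H2]. Encoding a rigid double transformation by such a polynomial is the idea of [HSS].

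Up to a real polynomial independent of $n$, the product $eV_n$ equals
$$(1+\lambda^2)e+h(\lambda-S_n)X_n=(1+\lambda^2)e+hX_n(\lambda-S_{n-1}).$$
Therefore
$$(\lambda+S_n)eV_n-eV_{n+1}(\lambda+S_n)=(1+\lambda^2)(S_ne-eS_n+hX_n-hX_{n+1})=0,$$
that is,
$$(\lambda+\tilde S_n)V_n=V_{n+1}(\lambda+S_n). \tag{9}$$
Also $\langle e,B_n-hJ\rangle=0$ and $\langle h\kappa-T_n,B_n-hJ\rangle=0$, so
$$\operatorname{Re}D_n=0,\qquad \langle C_n,D_n\rangle=0. \tag{10}$$

**Step 2: the parameters.** By (9) at $\lambda=0$, the number $m=|C_n|$ is independent of $n$. Since $eC_n=1+h^2\kappa+h(p-T_n)$, so is $M=|T_n-p|^2-|p|^2$. Thus $|T_n|=2/|S_{n-1}+S_n|$ is bounded, and $\gamma$ has bounded curvature. With $t=h^2/(1+h^2|p|^2)$,
$$m^2=1+t(M+2\kappa+h^2\kappa^2). \tag{11}$$

We want $r$ and $l$ to satisfy
$$4r^2=2m-2\operatorname{Re}C_n-|D_n|^2,\qquad l^2=m-r^2. \tag{12}$$
The first right-hand side equals $|C_n-1|^2-|D_n|^2-(m-1)^2$. Since $|T_n|^2=1+|B_n|^2$ by (5), the first equation reads
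$$4r^2=t(1+h^2\kappa^2-h^2J^2)-(m-1)^2, \tag{13}$$
independently of $n$. For small $h$ and bounded $\kappa$, there is therefore an analytic solution with
$$r=-\tfrac h2+O(h^3),\qquad \frac{l^2-1}{h^2}=\kappa+\frac M2-\frac14+O(h^2).$$
If $J\neq0$, take $\kappa=0$. If $J=0$, the implicit function theorem gives an analytic $\kappa(h)$ with $l=1$. In either case $r$ takes every small nonzero value, and $l=1+O(r^2)$.

**Step 3: the two transformations.** Define
$$\rho_n=(D_n-2r)^{-1}(C_n-m),\qquad \sigma_n=D_n-\rho_n.$$
The inverse exists because $D_n$ is imaginary and $r\neq0$. With $s=m-\operatorname{Re}C_n$, equations (10) and (12) give
$$|D_n-2r|^2=2s,\qquad \langle D_n-2r,\,C_n-m\rangle=2rs,\qquad |C_n-m|^2=2ms.$$
Hence $\operatorname{Re}\rho_n=r$ and $|\rho_n|^2=m$. So $\chi=\lambda^2+2r\lambda+m$ equals $(\lambda+\bar\rho_n)(\lambda+\rho_n)$ for every $n$, and
$$V_n=\chi+(D_n-2r)(\lambda+\rho_n)=(\lambda+\sigma_n)(\lambda+\rho_n). \tag{14}$$
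In particular, $\operatorname{Re}\sigma_n=-r$ and $|\sigma_n|^2=|C_n|^2/m=m$.

Multiply (9) on the right by $\lambda+\bar\rho_n$. By (14), the central polynomial $\chi$ divides the monic cubic $(\lambda+\rho_{n+1})(\lambda+S_n)(\lambda+\bar\rho_n)$. Write this cubic as $(\lambda+\hat S_n)\chi$. Since $\mathbb H[\lambda]$ has no zero divisors, we may cancel $\lambda+\bar\rho_n$ and obtain (3). By (2), $\hat S_n$ is a unit vector. Substituting (3) and (14) into (9) and cancelling $\lambda+\rho_n$ gives
$$(\lambda+\tilde S_n)(\lambda+\sigma_n)=(\lambda+\sigma_{n+1})(\lambda+\hat S_n).$$
Thus $\rho,\sigma$ is a rigid double transformation with parameters $(r,l)$ and $(-r,l)$.

Finally, as $h\to0$ we have, uniformly in $n$,
$$\rho_n\to-(1+B_n)^{-1}T_n=-S_{n-1},\qquad \sigma_n\to S_{n-1},\qquad \hat S_n\to S_{n-1}.$$
So $\rho$ is the backward transform and $\sigma$ the forward transform, and their composition is $H_{r,l}$. ∎

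### Proof of Theorem 2(b)

Put $v_n=\operatorname{Im}\rho_n$. Equation (4) gives
$$(S_n+v_{n+1})(r+v_n-S_n)=r(S_n+v_n)+1-l^2.$$
Since $v_n\to-S_{n-1}$ and $l=1+o(r)$,
$$\frac{\eta_{n+1}-\gamma_n}{r}=\frac{S_n+v_{n+1}}r\longrightarrow-(S_n-S_{n-1})(S_n+S_{n-1})^{-1}=-B_n.$$
The same computation, with the numbering and twist reversed, gives $(\tilde\gamma_n-\eta_{n+1})/r\to-B_n$. Hence $(\tilde\gamma_n-\gamma_n)/r\to-2B_n$.

Now suppose $\tilde\gamma_n=R_r\gamma_n+c_r$ with $R_r$ a rotation. We may assume that $\gamma$ is not straight. Then $(R_r-I)/r$ converges on two independent edges, and hence on their cross product. Its limit $\Omega$ is skew because $R_r$ is orthogonal. It follows that $c_r/r$ converges to some $c$ and that $-2B_n=\Omega\gamma_n+c$. So $\gamma$ is elastic. ∎

## 5. Sharpness: proof of Theorem 3

Planar elastic curves are covered by Theorem 2. If $\gamma$ is a non-planar helix with screw motion $E$, then $H_{r,1}\gamma$ is also an orbit of $E$ with unit edges. It therefore has the same distance from the axis, and is a rigid image of $\gamma$.

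From now on let $\gamma$ be elastic, non-planar and not a helix. Keep the notation $p,J,M$ of Section 4.

**First, $J\ne0$.** Otherwise consecutive $B_n$ are parallel by (7). If $B_n=0$, then $S_n=S_{n-1}$, and (R) gives $B_{n+1}=-B_{n-1}$. So either all $B_n$ vanish, or all are parallel and no two consecutive ones vanish. In both cases $\gamma$ is planar.

**Second, every solution of (1) has $b=0$.** Otherwise $T_{n+1}-T_n=2S_n\times p'$ for some vector $p'$, and $J'=\langle p',T_n\rangle$ is constant. By (5), $T_n=S_n+S_n\times B_n$ and $T_{n+1}=S_n-S_n\times B_{n+1}$. Subtracting and adding these gives
$$\tfrac12(B_n+B_{n+1})=\langle p',S_n\rangle S_n-p',\qquad \tfrac12(T_n+T_{n+1})=S_n+p-\langle p,S_n\rangle S_n.$$
Take inner products with $p$ and $p'$ respectively:
$$\langle p,S_n\rangle\langle p',S_n\rangle=J+\langle p,p'\rangle,\qquad \langle p',S_n\rangle=J+J'.$$

Suppose $p,p'$ are independent. If $J+J'=0$, all edges are orthogonal to $p'$. Otherwise both inner products are constant, and $S_n$ takes at most two values. Either way $\gamma$ is planar.

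Suppose $p,p'$ are dependent. Then a combination of $1+B_n$ and $T_n$ is a constant solution $X\neq0$ of (R). So $S_n=XS_{n-1}X^{-1}$, and $\gamma$ is a helix. Both cases were excluded.

**Third, formula (8) gives every rigid step.** Let $\rho,\sigma$ be any rigid double transformation with parameters $(r,l)$ and $(-r,l)$, where $r\neq0$. Expanding $D_n=\sigma_n+\rho_n$ and $C_n=\sigma_n\rho_n$ shows that they satisfy (10) and (12), with $m=|C_n|$.

Apply (6). Since $b=0$, we can rescale $e$ so that $X_n=1+B_n$. Then $e=c+p$ with $c$ real, and with $\beta'=1+\beta$,
$$eD_n=B_n+\beta',\qquad e(C_n-1)=\alpha-T_n.$$
Conditions (10) become $c\beta'+J=0$ and $\alpha\beta'=0$. As $J\ne0$, we get $c\neq0$, $\beta'=-J/c$ and $\alpha=0$. This is (8) with $h=1/c$ and $\kappa=0$, so (11) and (13) hold.

If $l=1$, then $r^2=m-1$, and these equations yield
$$m^2=1+Mt,\qquad m=1+\tfrac t2(1-M-h^2J^2).$$
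Eliminating $m$ leaves a rational equation in $h$. It fails for large $h$, because $t\to|p|^{-2}$ and $J\neq0$. So it has finitely many solutions, and $H_{r,1}$ moves $\gamma$ rigidly for at most finitely many $r$.

**The example.** Let $\varphi=3\pi/5$, and define $\varepsilon\in(0,1)$ by $\sqrt{1-\varepsilon^2}=-2\cos\varphi$. Put $\tau_n=1+(-1)^n\varepsilon$ and $w=\sqrt{3+\varepsilon^2}$. In $\mathbb C\times\mathbb R$ let
$$S_n=\frac1w\left(\sqrt{2\tau_{n+1}}\,\exp(in\varphi),\ \tau_n\right),\qquad p=\left(0,\frac w2\right).$$
The edges have period $10$. From $2\tau_{n+1}+\tau_n^2=w^2$ and $\sqrt{\tau_n\tau_{n+1}}=-2\cos\varphi$ we obtain
$$|S_n|=1,\qquad \langle S_{n-1},S_n\rangle=0,\qquad S_{n-1}+\tau_nS_n+S_{n+1}=2p.$$
Hence $B_{n+1}-B_n=S_n\times(S_{n+1}+S_{n-1})=2S_n\times p$, and the curve is elastic. It is non-planar, since $J=\sqrt{1-\varepsilon^2}\,\sin\varphi/w\ne0$. It is not a helix, since $\langle S_{n-1},S_{n+1}\rangle=\tau_{n+1}-1$ is not constant. Finally,
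$$M=|T_n|^2-2\langle p,T_n\rangle=2-\tau_{n-1}-\tau_n=0.$$
By (11), every rigid double transformation with parameters $(\pm r,l)$ and $r\ne0$ has $r^2+l^2=m=1$. So $l=1$ never occurs. ∎
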